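\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\begin{document}

\title{Large Deviations for Wave Packets of Sturmian Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a discrete Schr\"odinger operator with Sturmian potential, we determine the exponential decay rate, including the constant in the exponent, of the probability that a particle started at the origin is at distance at least $N$ at time $t$. The rate function is a mountain pass value of the Lyapunov exponent at complex energies. Our upper and lower bounds agree up to powers of $t$ and an arbitrarily small relative change in $N$. They hold for every coupling constant, every irrational frequency, every phase, and all large times, without time averaging. As an application, we show that the upper transport exponents mark the onset of a stretched exponential tail and determine its shape.
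\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Sturmian Hamiltonians
$$
[H\psi](n) = \psi(n+1) + \psi(n-1) + \lambda \chi_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\,\psi(n)
$$
on $\ell^2(\Z)$, with coupling $\lambda>0$, frequency $\alpha\in(0,1)\setminus\Q$, and phase $\omega\in[0,1)$. The spectrum $\Sigma$ does not depend on $\omega$ and has zero Lebesgue measure \cite{BIST}, and all spectral measures are singular continuous \cite{DKL}. For $\alpha=\frac{\sqrt5-1}{2}$, $H$ is the Fibonacci Hamiltonian.

The spreading of $\psi_t=e^{-itH}\delta_0$ is described by the outside probabilities and the moments,
$$
P(N,t)=\sum_{|n|\ge N}|\psi_t(n)|^2, \qquad \langle |X|^p\rangle(t)=\sum_{n\in\Z}|n|^p|\psi_t(n)|^2 .
$$
The upper transport exponents are
$$
\alpha_u^+=\lim_{p\to\infty}\limsup_{t\to\infty}\frac{\log\langle|X|^p\rangle(t)}{p\log t},\qquad
\alpha_u^-=\lim_{p\to\infty}\liminf_{t\to\infty}\frac{\log\langle|X|^p\rangle(t)}{p\log t}.
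$$
Using $\frac2t\int_0^\infty e^{-2s/t}\langle|X|^p\rangle(s)\,ds$ in place of the moment gives the time-averaged exponents $\tilde\alpha_u^\pm$. These numbers locate, on a power-law scale, the distance at which $P(N,t)$ ceases to be polynomially large.

Damanik and Tcheremchantsev \cite{DT07,DT08} bounded outside probabilities from above through transfer matrices at complex energies, and found the large coupling asymptotics of $\tilde\alpha_u^\pm$ in the Fibonacci case. In that case $\tilde\alpha_u^-=\tilde\alpha_u^+=\alpha_u^+$ for all $\lambda>0$ \cite{DGY,DLLY}. Other frequencies were treated by Damanik, Gorodetski, Liu, and Qu \cite{DGLQ}. For $\lambda>4$, and under arithmetic assumptions on $\alpha$, they estimated $\tilde\alpha_u^\pm$ in terms of the longest bands of the periodic approximants. They deduced the large coupling asymptotics for frequencies of constant type, and the bound
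\begin{equation}\label{e.dglq}
\limsup_{\lambda\to\infty}\tilde\alpha_u^+\cdot\log\lambda\le\frac{\pi^2}{12\log\frac{1+\sqrt5}{2}}
\end{equation}
for almost every $\alpha$. Eventually periodic continued fractions were studied further by Cao and Yu \cite{CY}. Recently Cao \cite{C} proved that for almost every $\alpha$ and all $\lambda\ge24$, the exponents $\tilde\alpha_u^\pm$ have a common value $\mathcal T(\lambda)$, and that \eqref{e.dglq} holds as a limit with equality.

These results tell us where the tail of the wave packet begins. Our aim is to determine the tail itself, with no restriction on the parameters. Let $\gamma(z)$ be the Lyapunov exponent at the energy $z\in\C$. For $v>0$ put
\begin{equation}\label{e.rate}
I(v)=\inf_{\mathcal P}\,\sup_{z\in\mathcal P}\big(v\gamma(z)-\im z\big),
\end{equation}
where $\mathcal P$ ranges over the paths in the closed upper half-plane that start on $\R$ and tend to infinity.

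\begin{theorem}\label{t.main}
For every $\lambda>0$ and $\theta\in(0,\frac12)$ there is $C=C(\lambda,\theta)$ such that
$$
t^{-C}\exp\Big[-2t\,I\Big((1+\theta)\frac Nt\Big)\Big]\le P(N,t)\le t^{C}\exp\Big[-2t\,I\Big((1-\theta)\frac Nt\Big)\Big]
$$
for every irrational $\alpha$, every $\omega$, every $t\ge C$, and every real $N\in[1,t/\theta]$.
\end{theorem}

\begin{remark}
The upper bound comes from a contour integral, as in \cite{DT08}, but the contour has to be chosen optimally. The main difficulty is the lower bound. Parseval's identity, on which the lower bounds in \cite{C,DGLQ} rest, only gives time averages. Moreover, the optimal contour may pass near many saddle points, whose contributions could cancel at particular times. We rule this out by an argument with subharmonic functions.
\end{remark}

Write $\alpha=[a_1,a_2,\ldots]$, and let $q_{-1}=0$, $q_0=1$, $q_{k+1}=a_{k+1}q_k+q_{k-1}$. The frequency is of bounded type if $\sup a_k<\infty$. In two regimes, Theorem~\ref{t.main} turns into an asymptotic formula.

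\begin{theorem}\label{t.ldp}
Let $\lambda>0$. The following statements hold uniformly in $\omega$.

{\rm (a)} For every irrational $\alpha$ and every $v>0$,
$$
\lim_{t\to\infty}\tfrac1t\log P(vt,t)=-2I(v)<0 .
$$

{\rm (b)} If $\alpha$ is of bounded type, then
$$
\log P(N,t)=-(2+o(1))\,t\,I(N/t)
$$
as $t\to\infty$, whenever $N=O(t)$ and $tI(N/t)/\log t\to\infty$.
\end{theorem}

For frequencies of unbounded type and $N=o(t)$, we have not been able to remove the parameter $\theta$ from Theorem~\ref{t.main}.

\begin{quest}
Is Theorem~\ref{t.ldp}(b) true for every irrational $\alpha$?
\end{quest}

Our last result ties the tail to the transport exponents. Let $\ell_k$ be the length of the longest band in the spectrum of the $k$-th periodic approximant.

\begin{theorem}\label{t.front}
Let $\lambda>0$, let $\alpha$ be irrational, and let $\omega$ be arbitrary.

{\rm (a)} We have
$$
\alpha_u^+=\tilde\alpha_u^+=\limsup_{k\to\infty}\frac{\log q_k}{|\log\ell_k|},\qquad
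\alpha_u^-=\tilde\alpha_u^-=\liminf_{k\to\infty}\frac{\log q_k}{|\log\ell_k|}>0 .
$$
If $\log q_k=O(k)$, as is the case for almost every $\alpha$, then $\alpha_u^+<1$.

{\rm (b)} If $\alpha_u^+<s<1$, then
$$
\liminf_{t\to\infty}\frac{\log|\log P(t^s,t)|}{\log t}=\frac{s-\alpha_u^+}{1-\alpha_u^+},\qquad
\limsup_{t\to\infty}\frac{\log|\log P(t^s,t)|}{\log t}=\frac{s-\alpha_u^-}{1-\alpha_u^-}.
$$
\end{theorem}

\begin{remark}
Whenever $\tilde\alpha_u^+=\tilde\alpha_u^-=\tau$, part (b) says that
$$
P(N,t)=\exp\Big[-\big(N/t^{\tau}\big)^{\frac1{1-\tau}+o(1)}\Big]\qquad\text{for } N=t^s,\ \tau<s<1 .
$$
By \cite{C}, this applies to almost every $\alpha$ and all $\lambda\ge24$, with $\tau=\mathcal T(\lambda)$. By \cite{DGY}, it applies to the Fibonacci Hamiltonian for all $\lambda>0$. A relation of this form between the spreading exponent and the shape of the front was predicted by Zhong et al.\ \cite{Z} on numerical and heuristic grounds.
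\end{remark}

From now on $\lambda$ is fixed. Positive constants $C,c$ may change from line to line. Unless stated otherwise, they do not depend on $\alpha,\omega,k,N,t$. We write $a\asymp b$ if $ca\le b\le Ca$.

\section{The Periodic Approximants and the Green Function}

We begin with a list of known facts.

\begin{itemize}
\item[(A)] Words \cite{DL}. Let $s_{-1}=1$, $s_0=0$, $s_1=0^{a_1-1}1$, and $s_{k+1}=s_k^{a_{k+1}}s_{k-1}$ for $k\ge1$. For $k\ge0$ the word $s_k$ has length $q_k$. For every $k\ge1$ and every $\omega$, the sequence $\chi_{[1-\alpha,1)}(n\alpha+\omega\bmod1)$ is a concatenation of blocks $s_k$ and $s_{k-1}$ in which no two blocks $s_{k-1}$ are adjacent.

\item[(B)] Traces \cite{BIST}. For $k\ge0$ let $M_k(z)$ be the transfer matrix over $s_k$, and let $M_{-1}=\left(\begin{smallmatrix}1&-\lambda\\0&1\end{smallmatrix}\right)$. Then $M_{k+1}=M_{k-1}M_k^{a_{k+1}}$. The traces $x_k=\tr M_k$ and $\tilde x_k=\tr (M_{k-1}M_k)$ satisfy
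\begin{equation}\label{e.inv}
x_{k-1}^2+x_k^2+\tilde x_k^2-x_{k-1}x_k\tilde x_k=\kappa^2,\qquad \kappa:=\sqrt{4+\lambda^2}.
\end{equation}
On $\Sigma$ we have $\gamma=0$ and $|x_k|\le C$ for all $k$.

\item[(C)] Floquet theory. The set $\sigma_k=\{E\in\R:|x_k(E)|\le2\}$ consists of $q_k$ bands, each mapped bijectively onto $[-2,2]$ by $x_k$. Let $\gamma_k$ and $\mu_k$ be the Lyapunov exponent and the density of states measure of the periodic potential with period $s_k$. Then $x_k=\rho+\rho^{-1}$ with $|\rho|=e^{q_k\gamma_k}$. The measure $\mu_k$ has density $|x_k'|/(\pi q_k\sqrt{4-x_k^2})$ on $\sigma_k$, and each band has mass $1/q_k$.

\item[(D)] Thouless formula. With $\mu$ the density of states measure of $H$, we have $\gamma(z)=\int\log|z-E|\,d\mu(E)$, and similarly for $\gamma_k$. Thus $\gamma\ge0$ is subharmonic, harmonic off $\Sigma$, and, by (B), continuous. For $y>0$, $\gamma(E+iy)$ is strictly increasing in $y$. By the Herglotz representation, $\gamma(E+iy)/y$ is non-increasing in $y$.
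\end{itemize}

\begin{lemma}\label{l.words}
Let $f$ be a real function on finite words over $\{0,1\}$ that vanishes on the empty word and satisfies $|f(ww')-f(w)-f(w')|\le D$ and $|f(0)-f(1)|\le D$. Then the limits $f_k=\lim_m f(s_k^m)/(mq_k)$ and $f_\infty=\lim_kf_k$ exist, and
$$
|f_k-f_\infty|\le CD/q_{k+1}.
$$
If also $f\ge-D$, then for every $\theta\in(0,1)$ and every word $w$ of length $n$ occurring in the sequence in {\rm (A)},
$$
|f(w)-nf_\infty|\le\theta nf_\infty+CD/\theta .
$$
\end{lemma}

\begin{proof}
By Fekete's lemma, $f_k$ exists and $|f(s_k^m)-mq_kf_k|\le D$. The recursion for $s_{k+1}$ gives
$$
|q_{k+1}(f_{k+1}-f_k)+q_{k-1}(f_k-f_{k-1})|\le4D\qquad(k\ge1).
$$
So $\Delta_k=q_kq_{k+1}|f_{k+1}-f_k|$ obeys $\Delta_k\le\Delta_{k-1}+4Dq_k$, and $\Delta_0\le5D$. Since $q_{k+2}\ge2q_k$, we get $\Delta_k\le CDq_k$. Summation proves the first claim.

Call the letter $1$ and the words $s_k^m$, with $k\ge0$ and $m\le a_{k+1}$, good. By the first claim, a good word $w'$ satisfies $|f(w')-|w'|f_\infty|\le CD$. Now let $f\ge-D$, so that $f_\infty\ge0$, and put $L=\theta n/2$. If $L<1$, it suffices to split $w$ into letters.

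Otherwise choose $k$ with $q_k\le L<q_{k+1}$ and use (A) at level $k+1$. The word $w$ meets $O(1/\theta)$ blocks. Hence it is a concatenation of $O(1/\theta)$ good words and at most two further words $w'$, each a subword of $s_k$ or $s_{k-1}$. For these, $|w'|\le L$, and $f\ge-D$ implies $-D\le f(w')\le Lf_\infty+CD$. Each therefore contributes an error of at most $Lf_\infty+CD$. Adding the errors finishes the proof.
\end{proof}

For a word $w$, let $H_w$ be the Schr\"odinger operator on $|w|$ sites with potential $\lambda w$ and Dirichlet boundary conditions. Put $G(m,n;z)=\langle\delta_m,(H-z)^{-1}\delta_n\rangle$ and $d(z)=\dist(z,[-2,\lambda+2])$.

\begin{prop}\label{p.green}
{\rm (a)} For every interval $J$, $|\mu(J)-\mu_k(J)|\le C/q_{k+1}$.

{\rm (b)} Let $t\ge2$, $d(z)\ge1/t$, and $\theta\in(0,1)$. Let $m\le n$, and let $w$ be the word occupying $[m,n]$. Then each of the numbers $\log|\det(z-H_w)|$ and $-\log|G(m,n;z)|$ differs from $|w|\gamma(z)$ by at most
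$$
\theta|w|\gamma(z)+C\theta^{-1}\log t .
$$
\end{prop}

\begin{proof}
The operators $H_{ww'}$ and $H_w\oplus H_{w'}$ differ by an operator of rank two and norm one. For (a), apply Lemma~\ref{l.words} to the number of eigenvalues of $H_w$ in $J$.

For (b), let $f(w)=\log|\det(z-H_w)|$. All resolvents have norm at most $t$, so $|f(ww')-f(w)-f(w')|\le2\log(1+t)$. Also $|f(0)-f(1)|\le\log(1+\lambda t)$. The corner entry of $(H_w-z)^{-1}$ has modulus $e^{-f(w)}$, so $f\ge-\log t$. Thus Lemma~\ref{l.words} applies with $D=C\log t$, and $f_\infty=\gamma(z)$ by (D). Finally, in a box with word $w'ww''$, Cramer's rule shows that the $(m,n)$ entry of the resolvent has modulus $e^{f(w')+f(w'')-f(w'ww'')}$. Letting the box grow, we get $|\log|G(m,n;z)|+f(w)|\le2D$.
\end{proof}

Next we compare the traces with the Lyapunov exponent.

\begin{lemma}\label{l.traces}
Let $z\in\C$.

{\rm (a)} $|x_k(z)|\le Ce^{q_k\gamma(z)}$ for all $k\ge-1$.

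{\rm (b)} $q_k\gamma(z)\le C\log(2+|x_{k-1}(z)|+|x_k(z)|)$ for all $k\ge1$.

{\rm (c)} If $k\ge0$ and $|x_{k-1}(z)|,|x_k(z)|\le T$, then
$$
\gamma(z)\le C\gamma_k(z)+\frac{C_T}{q_{k+1}}\log\big(2+\min\{a_{k+1},|x_k(z)^2-4|^{-1}\}\big).
$$
\end{lemma}

\begin{proof}
(a) This is the Bernstein--Walsh inequality: apply the maximum principle to $\log|x_k|-q_k\gamma$ on the complement of $\Sigma$, and use (B).

(b) Let $T=2+|x_{k-1}|+|x_k|$. By \eqref{e.inv}, $|\tilde x_k|\le CT^2$. By the Cayley--Hamilton theorem, multiplying one of the matrices $\mathrm{Id},M_{k-1},M_k,M_{k-1}M_k$ by $M_{k-1}$ or $M_k$ gives a linear combination of these four matrices, whose coefficients are fixed polynomials in the three traces. So a product of $m$ factors $M_{k-1},M_k$ has norm $O(T^{Cm})$ as $m\to\infty$. By (A), $n$ consecutive sites meet at most $2n/q_k+O(1)$ blocks.

(c) With $U_m=(\rho^m-\rho^{-m})/(\rho-\rho^{-1})$ and $a=a_{k+1}$, we have
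\begin{equation}\label{e.cheb}
x_{k+1}=U_a\tilde x_k-U_{a-1}x_{k-1}.
\end{equation}
Since $|U_m|\le|\rho|^m\min\{m,2|x_k^2-4|^{-1/2}\}$ and $aq_k\le q_{k+1}$, the claim follows from (b) at level $k+1$.
\end{proof}

The next lemma gives bounded distortion at every coupling. The use of Koebe's theorem follows \cite[Proposition~4.8]{DGLQ}. The equation $x_k^2=\kappa^2$ is related to the defect eigenvalues studied in \cite{BBT,BIT}.

\begin{lemma}\label{l.koebe}
Every critical value of $x_k$ has modulus at least $\kappa$. If $B$ is a band of $\sigma_k$, then $|x_k'(z)|\asymp|B|^{-1}$ whenever $\dist(z,B)\le c|B|$.
\end{lemma}

\begin{proof}
We may assume $q_k>1$, so that $s_{k-1}$ is a prefix of $s_k$. Let $z\notin\R$ and $t_j=\tr(M_{k-1}M_k^j)$ for $j\in\Z$. For $j\ge1$, $t_j$ is the trace over the word $s_k^js_{k-1}$. Likewise $t_{-j}=\tr(M_k^jM_{k-1}^{-1})$ is the trace over $s_k^j$ with the prefix $s_{k-1}$ removed. By the Combes--Thomas estimate, the Lyapunov exponents at $z$ of the corresponding periodic potentials are bounded away from zero. Hence $|t_j|\to\infty$ as $j\to\pm\infty$.

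If $x_k(z)^2=\kappa^2$, then $|\rho|>1$ and \eqref{e.inv} reads $(t_1-\rho t_0)(t_1-\rho^{-1}t_0)=0$. As $t_{j+1}=x_kt_j-t_{j-1}$, the sequence $t_j$ is then geometric and tends to zero in one direction. This is a contradiction, so $x_k\pm\kappa$ have only real zeros. A real-rooted polynomial has no negative local maximum and no positive local minimum. This proves the first claim.

Consequently, the inverse of $x_k|_B$ extends to a univalent function on the disk of radius $\kappa>2$ about $0$. The second claim follows from Koebe's distortion theorem.
\end{proof}

\section{The Longest Band and the Level Curves of the Lyapunov Exponent}

Define
$$
Y(h)=\max\{\im z:\gamma(z)\le h\},\qquad V_k=q_k\ell_k .
$$
By (D), $Y$ is an increasing homeomorphism of $[0,\infty)$ with inverse $g(y)=\min_E\gamma(E+iy)$. Moreover, $Y(h)/h$ is non-decreasing and $Y(h)\ge e^h-\lambda-2$.

\begin{prop}\label{p.height}
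For $k\ge0$ and $\frac1{2q_{k+1}}\le h\le\frac1{q_k}$, we have $Y(h)\asymp V_kh$. Consequently, for every $\bar h>0$,
\begin{equation}\label{e.doubling}
Y(2h)\le C_{\bar h}Y(h)\quad\text{and}\quad Y(h)\le C_{\bar h}h\qquad(0<h\le\bar h).
\end{equation}
\end{prop}

\begin{proof}
We first show that $|x_k(z)|\ge c|\im z|/\ell_k$. Suppose that $\re z$ lies between consecutive zeros $E_1<E_2$, and write $x_k(z)=(z-E_1)(z-E_2)R(z)$. As $R$ is real-rooted, $|R(z)|\ge|R(\re z)|$, and $\log|R|$ is concave on $[E_1,E_2]$. By Lemma~\ref{l.koebe},
$$
|R(z)|\ge\min_{i=1,2}\frac{|x_k'(E_i)|}{E_2-E_1}\ge\frac{c}{\ell_k(E_2-E_1)} .
$$
Computing the area of the triangle $E_1E_2z$ shows that $|z-E_1||z-E_2|\ge(E_2-E_1)|\im z|$, and the claim follows. If $\re z$ is not between two zeros, we factor out only the nearest one. Lemma~\ref{l.traces}(a) now gives
\begin{equation}\label{e.Yupper}
Y(h)\le C\ell_ke^{q_kh}\qquad(h>0).
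\end{equation}
Since $Y(h)/h$ is non-decreasing, $Y(h)\le CV_kh$ for $h\le1/q_k$.

For the lower bound, let $J$ be the part of the longest band of $\sigma_k$ on which $|x_k|\le1$. By Lemma~\ref{l.koebe}, $|J|\asymp\ell_k$, and $\gamma_k(E+iy)\le Cy/V_k$ for $E\in J$ and $0\le y\le c\ell_k$. On $J$, \eqref{e.inv} gives $|x_{k-1}|\le2\kappa$, so $\gamma\le C/q_{k+1}$ there by Lemma~\ref{l.traces}(c). The function
$$
K(s)=\frac12\int_J\log\Big(1+\frac{y^2}{(E-s)^2}\Big)\,dE
$$
has total variation at most $2\pi y$. By (D) and Proposition~\ref{p.green}(a),
$$
\int_J\big(\gamma(E+iy)-\gamma(E)\big)\,dE=\int K\,d\mu\le\int_J\gamma_k(E+iy)\,dE+\frac{Cy}{q_{k+1}} .
$$
Hence $g(y)\le C(y/V_k+1/q_{k+1})$ for $y\le c\ell_k$. This extends to all $y$ because $g(y)/y$ is non-increasing. So there is $C_0$ such that
\begin{equation}\label{e.Ylower}
Y(h)\ge cV_kh\qquad\text{for } h\ge C_0/q_{k+1}.
\end{equation}
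Take $h=C_0/q_{k+1}$ and compare with \eqref{e.Yupper} at level $k+1$. This gives $V_k\le CV_{k+1}$. Fix $m$, depending only on $C_0$, such that $q_{k+m+1}\ge2C_0q_{k+1}$. Then \eqref{e.Ylower} at level $k+m$ gives $Y(h)\ge cV_kh$ for $h\ge1/(2q_{k+1})$.

This proves the first claim, and with it \eqref{e.doubling} for $h\le\frac12$. For $\frac12\le h\le\bar h$, use $Y(\frac12)\asymp V_0=4$ and \eqref{e.Yupper} with $k=0$.
\end{proof}

\section{Scaling Limits of the Lyapunov Exponent}

We will argue by compactness. In such arguments all parameters, including $\alpha$, depend on an index $j\to\infty$. The index is usually suppressed, constants do not depend on it, and we pass to subsequences freely.

Let $E\in\R$ and $r,h>0$ depend on $j$, and put
$$
\Gamma_j(\zeta)=\gamma(E+r\zeta)/h,\qquad\zeta=\xi+i\eta .
$$
Suppose that $\Gamma_j(i)$ is bounded. By Harnack's inequality and (D), the $\Gamma_j$ are locally uniformly bounded on $\C$. A sequence of subharmonic functions on a domain that is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function \cite[Theorem~4.1.9]{H}. So we may assume that $\Gamma_j\to\Gamma\ge0$ in $L^1_{\rm loc}(\C)$, and locally uniformly off $\R$. The images of $\mu/h$ under the rescaling then converge vaguely to the Riesz measure $\nu$ of $\Gamma$. We call $\Gamma$ a \emph{scaling limit at level $h$}. Note that a continuous upper bound for a subharmonic function holds everywhere if it holds almost everywhere.

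We call the sequence $h$ \emph{matched} if $q_kh\asymp1$ for some $k=k(j)$. We call it \emph{intermediate} if $q_kh\to0$ and $q_{k+1}h\to\infty$ for some $k=k(j)\ge0$. Every bounded sequence has a subsequence of one of these two kinds.

\begin{prop}\label{p.matched}
Let $\Gamma$ be a scaling limit at a matched level.

{\rm (a)} $\Gamma$ is continuous on $\C$ and harmonic where it is positive. If $\Gamma$ is not constant, then $\partial_\eta\Gamma>0$ for $\eta>0$, and $\Gamma$ is strictly concave on every real interval on which it is positive.

{\rm (b)} $\Gamma$ is not the function $|\eta|$.
\end{prop}

\begin{proof}
We may assume that $Q_m=\lim_jq_{k+m}h\in(0,\infty]$ exists for all $m\ge0$. After shifting $k$, either all $Q_m$ are finite (Case 1), or $Q_0<\infty=Q_1$ (Case 2). Whenever $Q_m<\infty$, Lemma~\ref{l.traces}(a) allows us to assume that $x_{k+m}(E+r\zeta)$ converges to an entire function $X_m$ with
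\begin{equation}\label{e.Xm}
|X_m|\le Ce^{Q_m\Gamma}.
\end{equation}
By (C), $q_{k+m}\gamma_{k+m}(E+r\zeta)$ then converges locally uniformly to a function $L_m\ge0$. It is harmonic off $\R$ and vanishes exactly where $X_m\in[-2,2]$.

(a) Let $\xi\in\supp\nu$. In Case 1, $\xi$ is a limit of rescaled points of $\Sigma$, so $|X_m(\xi)|\le C$ for all $m$. Lemma~\ref{l.traces}(b) gives $\Gamma(\xi)\le C/Q_m$ for all $m\ge1$, and hence $\Gamma(\xi)=0$.

In Case 2, the rescaled measures $\mu_k/h$ also converge to $\nu$, by Proposition~\ref{p.green}(a). Thus
\begin{equation}\label{e.case2}
|X_0|\le2\quad\text{on }\supp\nu .
\end{equation}
Since $a_{k+1}\to\infty$, we have $\log(2+a_{k+1})=o(q_{k+1}h)$. Parts (a) and (c) of Lemma~\ref{l.traces} give $\Gamma\le CL_0/Q_0$, and again $\Gamma(\xi)=0$.

So $\Gamma$ vanishes on $\supp\nu$ and is harmonic elsewhere. Being upper semicontinuous and non-negative, it is continuous. In the upper half-plane $\partial_\eta\Gamma\ge0$ is harmonic, and it vanishes identically only if $\Gamma$ is constant. On a real interval where $\Gamma>0$ we have $\partial_\eta\Gamma=0$ by symmetry. If $\Gamma$ is not constant, Hopf's lemma gives $\partial_\xi^2\Gamma=-\partial_\eta^2\Gamma<0$ there.

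(b) Suppose that $\Gamma=|\eta|$, so that $d\nu=d\xi/\pi$, and let $Q_m<\infty$. By Proposition~\ref{p.green}(a), there is $R_m$ such that each interval of rescaled length $R_m$ has $\mu_{k+m}$-mass greater than $1/q_{k+m}$ for large $j$. Such an interval meets two bands and so contains a critical point. By Lemma~\ref{l.koebe}, $|X_m|\ge\kappa$ somewhere in every closed interval of length $R_m$. In Case 2 this contradicts \eqref{e.case2}.

Consider Case 1. By \eqref{e.Xm} and Cauchy's estimate, $X_m'$ is bounded on $\R$. Hence the integrals of $L_m$ over intervals of length $R_m$ are bounded away from zero. By (D) and Proposition~\ref{p.green}(a), $\partial_\eta L_m=Q_m+O(1/\eta)$. So $L_m-Q_m\eta$ is the Poisson integral of $L_m|_\R$, and
$$
e_m:=\liminf_{\eta\to\infty}\big(\log|X_m(i\eta)|-Q_m\eta\big)>0 .
$$
By \eqref{e.Xm}, the $e_m$ are bounded, and $|X_m(i\eta)|\asymp e^{Q_m\eta}$ for large $\eta$.

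Let $m\ge1$. We may assume that $a=a_{k+m+1}$ is independent of $j$, so that $Q_{m+1}=aQ_m+Q_{m-1}$. We may also assume that the rescaled $\tilde x_{k+m}$ converge to some $\tilde X_m$. Put $T=\tilde X_m/(X_{m-1}X_m)$. As $\zeta\to i\infty$ along the imaginary axis, \eqref{e.inv} gives $T^2-T\to0$, and \eqref{e.cheb} gives
$$
X_{m+1}/(X_m^aX_{m-1})=T+o(1).
$$
The left-hand side is bounded away from zero, so it tends to $1$. Therefore $e_{m+1}\ge e_m+e_{m-1}$, which is impossible for a bounded positive sequence.
\end{proof}

\begin{coro}\label{c.sub}
For every $K>1$ there is $c_K>0$ such that $y\,\partial_y\gamma(z)\le(1-c_K)\gamma(z)$ whenever $y=\im z>0$ and $K^{-1}\le q_k\gamma(z)\le K$ for some $k$. Moreover, $V_k\le Ce^{-ck}$. In particular, $Y(h)/h\to0$ as $h\to0$.
\end{coro}

\begin{proof}
If the first claim fails, there is a scaling limit at a matched level with $\Gamma(i)=\partial_\eta\Gamma(i)=1$. The Herglotz representation forces $\Gamma=|\eta|$, contrary to Proposition~\ref{p.matched}(b).

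Now start at a point with $\gamma(z)=1/q_k$ and $\im z=Y(1/q_k)$, and move upward until $\gamma=1$. The ratio $y/\gamma$ never decreases. By the first claim, it gains a factor $e^c$ while $\gamma$ crosses $[\frac1{2q_m},\frac1{q_m}]$. For even $m\le k-2$ these intervals do not overlap. Thus $V_k\asymp q_kY(1/q_k)\le Ce^{-ck}Y(1)$.
\end{proof}

\begin{prop}\label{p.inter}
If $h$ is intermediate, then $Y(sh)/Y(h)\to s$ uniformly for $s\in[0,1]$.
\end{prop}

\begin{proof}
Let $r=Y(h)$, choose $E$ with $\gamma(E+ir)=h$, and let $\Gamma$ be any resulting scaling limit. It suffices to show that $\Gamma=|\eta|$. Indeed, this gives $\liminf Y(sh)/r\ge s$, while $Y(sh)\le sr$ always holds, and uniformity follows from monotonicity in $s$.

By Proposition~\ref{p.height}, $r\asymp V_kh$ and $\Gamma(i\eta)\ge c\eta$. So $\Gamma$ is not constant, and $\nu\ne0$ by Liouville's theorem. By (D) and Harnack's inequality, $\gamma\le C/q_k$ on the disk $|z-E|\le r/(q_kh)$. Thus $x_{k-1}$ and $x_k$ are bounded on this disk, and for bounded $\zeta$,
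\begin{equation}\label{e.slow}
\Big|\frac{d}{d\zeta}x_k(E+r\zeta)\Big|\le Cq_kh .
\end{equation}
We may therefore assume that $x_k(E+r\zeta)$ converges to a real constant $X$.

The rescaled measures $\mu_k/h$ converge to $\nu\ne0$, and each band has mass $1/(q_kh)\to\infty$ for these measures. Hence $\sigma_k$ contains an interval $J$ of length $r$ at distance $O(r)$ from $E$, and $\mu_k(J)=O(h)$. On the other hand, (C) and Lemma~\ref{l.koebe} give
$$
\mu_k(J)\ge\frac{cr}{V_k\max_J\sqrt{4-x_k^2}} .
$$
It follows that $|X|<2$. Now \eqref{e.slow} yields $\gamma_k(E+r\zeta)\le Ch|\eta|$, and Lemma~\ref{l.traces}(c) yields $\Gamma\le C|\eta|$. As $\Gamma$ is positive and harmonic off $\R$ and $\Gamma(i)=1$, we conclude that $\Gamma=|\eta|$.
\end{proof}

\section{The Rate Function and Its Saddle Point}\label{s.rate}

Fix $\bar v>0$. In this section $0<v<\bar v$, and constants may depend on $\bar v$. Put
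$$
u_v(z)=v\gamma(z)-\im z,\qquad \mathcal R=\{z:|\re z|<\lambda+3+\bar v,\ 0\le\im z<\bar v+1\}.
$$
Since $|\nabla\gamma(z)|\le1/\dist(z,\Sigma)$, the function $u_v$ decreases along the upward ray from any point of the closed upper half-plane outside $\mathcal R$. So in \eqref{e.rate} it is enough to consider paths that stay in $\overline{\mathcal R}$ and then follow such a ray. In particular, $I$ is Lipschitz on $(0,\bar v)$. From any real point we can reach $\Sigma$ along $\R$ without increasing $\gamma$, because $\gamma$ is concave on each gap and monotone beyond the ends of $\Sigma$. So we may also assume that the paths start in $\Sigma$. Clearly $I(v)$ and $I(v)/v$ are non-decreasing.

Let $h_v$ be the least $h>0$ with $Y(h)=vh$. It exists by Corollary~\ref{c.sub}, increases with $v$, and is bounded by a constant.

\begin{lemma}\label{l.rough}
For $0<v'<v$, we have $(v-v')h_{v'}\le I(v)\le vh_v$. In particular, $I(v)>0$.
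\end{lemma}

\begin{proof}
A path from $\Sigma$ to infinity contains a point with $\gamma=h_{v'}$, and there $\im z\le v'h_{v'}$. For the upper bound, use the vertical path through a point with $\gamma=h_v$ and $\im z=vh_v$. By (D), $u_v\le vh_v$ below this point and $u_v\le0$ above it.
\end{proof}

Write $u=u_v$, $A=I(v)$, and $\Omega=\{z:\im z\ge0,\ u(z)<A\}$. Let $O$ be the union of the unbounded components of $\Omega$, and $W$ the union of the bounded ones. By the remarks above, $W\subset\mathcal R$ and $O\cap\R=\emptyset$. Hence $\Sigma\subset W$. Moreover,
\begin{equation}\label{e.onO}
A\le v\gamma(z)<A+\im z\qquad(z\in O),
\end{equation}
since $v\gamma(z)<A$ would put the vertical segment from $z$ to $\R$ into $\Omega$.

\begin{lemma}\label{l.pass}
There is a point $z_0\in\overline O\cap\overline W$. It is a non-real critical point of $u$ with $u(z_0)=A$. If $I$ is differentiable at $v$, then $I'(v)=\gamma(z_0)$.
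\end{lemma}

\begin{proof}
Near a point where $u=A$, the function $u$ is harmonic and non-constant, and $\partial_yu=-1$ if the point is real. Hence $\{\im z\ge0,\ u\le A\}=\overline O\cup\overline W$. Suppose that $\overline O$ and $\overline W$ are at distance $2\delta>0$. Then the minimum of $u$ on the compact set $\{\im z\ge0,\ \dist(z,W)=\delta\}$ exceeds $A$. Every path from $\Sigma$ to infinity meets this set, contrary to \eqref{e.rate}. So $z_0$ exists, and clearly $u(z_0)=A$. If $z_0$ were real or non-critical, $\Omega$ would be connected near $z_0$, which it is not.

In a conformal coordinate $w$ at $z_0$ we have $A-u=\re w^m$, so near $z_0$ the set $\Omega$ is a union of sectors. By the minimum principle, each component of $W$ meets $\R$. Hence there is a path from $\R$ through $W$ to $z_0$, and then through $O$, which ends with an upward ray outside $\mathcal R$. On this path $u$ attains its maximum only at $z_0$. Using it for $v'$ near $v$ gives
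$$
I(v')\le I(v)+(v'-v)\gamma(z_0)+o(v'-v).
$$
Both signs of $v'-v$ are allowed, and the last claim follows.
\end{proof}

The next proposition keeps the saddle point away from the real axis.

\begin{prop}\label{p.away}
Let $\alpha$ and $v$ depend on $j$. Suppose that $h=A/v$ is matched and that $Y(2h)\le CA$. Then $\im z\ge cA$ on $O$ for all large $j$.
\end{prop}

\begin{proof}
Suppose that $E+iy\in O$ with $y=o(A)$. Define $r$ by $\gamma(E+ir)=2h$. By \eqref{e.onO}, $y<r\le Y(2h)$, so we may assume that $\varepsilon_j=r/A\to\varepsilon\in[0,\infty)$. Form the scaling limit $\Gamma$ with these $E,r,h$. Then $\Gamma(i)=2$. In the variable $\zeta$, the function $u/A$ becomes $\Gamma_j-\varepsilon_j\eta$, and $O$ becomes a set $O_j$ on which
\begin{equation}\label{e.Oj}
1\le\Gamma_j<1+\varepsilon_j\eta .
\end{equation}
Join $iy/r$ to the circle $|\zeta|=2$ by an arc in $O_j\cap\{|\zeta|\le2\}$. We may assume that these arcs converge in the Hausdorff metric to a continuum $\mathcal K$. By \eqref{e.Oj} and monotonicity, $\Gamma(\zeta+i\delta)\ge1$ for $\zeta\in\mathcal K$ and $\delta>0$. Hence
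$$
\Gamma\ge1\ \text{ on }\mathcal K,\qquad\Gamma\le1+\varepsilon\eta\ \text{ on }\mathcal K\setminus\R .
$$
In each of the following cases $\Gamma$ takes the value $1$, so it is not constant, and Proposition~\ref{p.matched}(a) leads to a contradiction.

Case 1: $\mathcal K\subset\R$. Then $\mathcal K$ is an interval of length at least $2$. On the projections of the arcs to $\R$, monotonicity gives $\Gamma_j\le1+o(1)$. The measures $\Gamma_j(\xi)\,d\xi$ are the Herglotz measures of the $\Gamma_j$, so they converge vaguely to $\Gamma(\xi)\,d\xi$. Thus $\Gamma=1$ on $\mathcal K$, contrary to strict concavity.

Case 2: $\mathcal K\not\subset\R$ and $\varepsilon=0$. Take $\zeta\in\mathcal K\setminus\R$, so that $\Gamma(\zeta)=1$, and points $\zeta_j\in O_j$ tending to $\zeta$. Move down from $\zeta_j$ to half its height. Since $\partial_\eta\Gamma>0$, the function $\Gamma_j-\varepsilon_j\eta$ decreases along this segment for large $j$. So the segment lies in $O_j$. At its lower end $\Gamma_j<1$ for large $j$, contrary to \eqref{e.Oj}.

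Case 3: $\mathcal K\not\subset\R$ and $\varepsilon>0$. Now $y/r\to0$, so $0\in\mathcal K$. As $\mathcal K$ is connected, $\mathcal K\setminus\R$ has a real limit point $\xi_0$, and $\Gamma(\xi_0)=1$. The function $U=\Gamma-\varepsilon\eta$ is harmonic near $\xi_0$, and $\partial_\eta U(\xi_0)=-\varepsilon$. Choose a rectangle $(\xi_0-\delta,\xi_0+\delta)\times(0,\delta']$ such that $\partial_\eta U<0$ on it and $U<1$ on its top side. It contains a point $\zeta\in\mathcal K$ in its interior. By strict concavity, it also contains a point $\zeta'$ with $\Gamma(\zeta')<1$.

Take $\zeta_j\in O_j$ tending to $\zeta$. Go up from $\zeta_j$ to the top side, along that side, and down to $\zeta'$. For large $j$ we have $\Gamma_j-\varepsilon_j\eta<1$ on this whole path. So $\zeta'\in O_j$, contrary to \eqref{e.Oj}.
\end{proof}

\section{The Connection Between the Rate Function and the Outside Probabilities}

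This section contains the proof of Theorem~\ref{t.main}. Fix $\theta$ and put $\bar v=2/\theta$. Constants may now depend on $\theta$. Throughout, $t\ge2$ and $1\le N\le t/\theta$.

We start with a simple estimate. For $0<h\le\bar h$, write $e^{-itH}$ as a Cauchy integral over a rectangle. Place its top side at height $Y(h)+1/t$, and its other sides in the region where $\gamma\ge\bar h$ and $d\ge1$. Proposition~\ref{p.green}(b) gives
\begin{equation}\label{e.tilt}
|\psi_t(n)|\le t^{C_{\bar h}}\exp\big(tY(h)-h|n|/2\big).
\end{equation}

The optimal contour runs along $\partial O$. To avoid estimating its length, we replace it by a cutoff function. Given $v<\bar v$, put $\chi_0=1$ on $\C\setminus O$, and
$$
\chi_0(z)=1-\Big[t\min\big\{A-u(z),\ \im z-\tfrac1t\big\}\Big]_0^1\qquad(z\in O),
$$
where $[x]_0^1$ is the point of $[0,1]$ closest to $x$. Choose a constant $R$ such that $\mathcal R\subset\{|z|<R\}$ and $\gamma(z)\ge A/v$ for $|z|\ge R$. Let $\chi$ be the product of $\chi_0$ and a fixed smooth cutoff that equals $1$ for $|z|\le R$ and $0$ for $|z|\ge R+1$. Then $\chi$ is Lipschitz with constant $Ct^2$, and $\chi=1$ on $W$ and near $\Sigma$. By \eqref{e.onO}, $u\ge A-2/t$ at all points of $O$ where $\chi_0>0$. Together with the choice of $R$, this shows that
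\begin{equation}\label{e.cutoff}
u(z)\ge A-2/t\quad\text{and}\quad d(z)\ge1/t\qquad\text{for a.e.\ $z$ with }\nabla\chi(z)\ne0 .
\end{equation}
Let $F_n(z)=e^{-itz}G(n,0;z)$ and $\Phi_n(z)=\langle\delta_n,(H-z)^{-1}\psi_t\rangle$. The Cauchy--Pompeiu formula for $\chi(z)e^{-itz}$, the spectral theorem, and the resolvent identity give
\begin{align}
\psi_t(n)&=\frac1\pi\int\bar\partial\chi(z')\,F_n(z')\,d^2z', \label{e.hs1}\\
\Phi_n(z)-\chi(z)F_n(z)&=\frac1\pi\int\frac{\bar\partial\chi(z')\,F_n(z')}{z'-z}\,d^2z'\qquad(\im z>0). \label{e.hs2}
\end{align}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t.main}]
Let $v=(1-\theta)N/t$ and $|n|\ge N$. By Proposition~\ref{p.green}(b), $|F_n|\le t^Ce^{-tu}$ wherever $d\ge1/t$. So \eqref{e.cutoff} and \eqref{e.hs1} give $|\psi_t(n)|\le t^Ce^{-tI(v)}$. We use this for $|n|\le C't$, and \eqref{e.tilt} with $h=1$ for $|n|>C't$. Since $I(v)$ is bounded, the claim follows if $C'$ is large.
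\end{proof}

For the lower bound, put
$$
v_m=\Big(1+\frac{m\theta}4\Big)\frac Nt,\qquad m=0,\ldots,4 .
$$
We first prove a bound with a non-optimal constant in the exponent. The argument is a version of exponential tilting from the theory of large deviations.

\begin{lemma}\label{l.first}
For $t\ge C$, we have $P(N,t)\ge t^{-C}\exp(-CNh_{v_1})$.
\end{lemma}

\begin{proof}
Let $h\ge h_{v_1}$ be minimal with $tY(h)\ge C_1\log t$, where $C_1\ge1$ will be chosen below. For $t$ large in terms of $C_1$, $h$ is bounded independently of $C_1$. Note that $tY(h)\ge(1+\theta/4)Nh$. Take $z$ with $\gamma(z)=h$ and $\im z=Y(h)$. Let $\phi$ solve the difference equation $H\phi=z\phi$ with $\phi(0)=1$ and $\phi(-1)=0$. Expanding $e^{-itH}$ in a power series gives
\begin{equation}\label{e.gen}
\sum_{n\in\Z}\psi_t(n)\phi(n)=e^{-itz}.
\end{equation}
The right-hand side has modulus $e^{tY(h)}$. Up to sign, the non-zero values of $\phi$ are determinants $\det(z-H_w)$ with $|w|\le|n|$. So Proposition~\ref{p.green}(b) gives $|\phi(n)|\le t^Ce^{(1+\theta/8)h|n|}$.

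The terms in \eqref{e.gen} with $|n|<N$ contribute at most $t^Ce^{(1-\theta/10)tY(h)}$. This is at most $\frac14e^{tY(h)}$ if $C_1$ is large. By \eqref{e.tilt} with $6h$ in place of $h$, and by \eqref{e.doubling}, every term is at most $t^C\exp(CtY(h)-h|n|)$. Also $1/h\le Ct$. So for large $C_2$, the terms with $|n|\ge N_1:=C_2tY(h)/h$ contribute at most $\frac14$.

The remaining terms must therefore contribute at least $\frac12$. As $N_1\le Ct$, the Cauchy--Schwarz inequality gives $P(N,t)\ge t^{-C}e^{-4hN_1}$. Finally, $hN_1=C_2\max\{tv_1h_{v_1},\,C_1\log t\}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.main}]
Suppose that it fails. Then for each $j$ there are $\alpha,\omega,N$, and $t\ge j$ such that
\begin{equation}\label{e.contra}
P(N,t)<e^{-2t\Lambda},\qquad\Lambda:=I(v_4)+\frac{j\log t}{2t}.
\end{equation}
In particular, $\log t=o(t\Lambda)$.

\smallskip
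\emph{Step 1: Choice of a saddle point.} Lemma~\ref{l.first} gives $\Lambda\le Cv_0h_{v_1}$. Lemma~\ref{l.rough} gives $\frac\theta4v_0h_{v_1}\le I(v_2)$ and $\frac\theta4v_0h_{v_3}\le I(v_4)\le\Lambda$. Hence
$$
h_{v_1}\asymp h_{v_3}\asymp\Lambda/v_0,\qquad I(v_2)\asymp\Lambda .
$$
Since $Y(h_{v_3})=v_3h_{v_3}$, \eqref{e.doubling} shows that
\begin{equation}\label{e.YK}
Y(K\Lambda/v_0)\le C_K\Lambda\qquad\text{for every }K>0.
\end{equation}
We also have $Y(h_{v_1})/Y(h_{v_3})=(v_1/v_3)(h_{v_1}/h_{v_3})$, where $v_1/v_3<1$ is fixed. By Proposition~\ref{p.inter}, no subsequence of $h_{v_3}$ is intermediate. So we may assume that $\Lambda/v_0$ is matched.

Choose $v\in(v_2,v_3)$ such that $I$ is differentiable at $v$ and $I'(v)\le4\Lambda/(\theta v_0)$. We use the notation of Section~\ref{s.rate}, and the cutoff $\chi$, for this $v$. As $I(v)/v$ is non-decreasing,
\begin{equation}\label{e.gain}
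c\Lambda\le A\le(v_3/v_4)\Lambda .
\end{equation}
By Lemma~\ref{l.pass}, $\im z_0\le v\gamma(z_0)=vI'(v)\le C\Lambda$. By Proposition~\ref{p.away} and \eqref{e.YK}, $\im z\ge c\Lambda$ on $\overline O$. Thus $\im z_0\asymp\Lambda$.

\smallskip
\emph{Step 2: The limit of the saddle.} From now on $z=\re z_0+\zeta\im z_0$, and we identify sets in the two variables. We may assume that $\Psi_j=(A-u)/\Lambda$ converges locally uniformly in the upper half-plane to a harmonic function $\Psi$. Then $\Psi(i)=0$, $\nabla\Psi(i)=0$, and $\Psi\le C(1+\eta)$. If $\Psi$ vanished identically, we would obtain a scaling limit $c_1+c_2|\eta|$ with $c_1,c_2>0$ at a matched level, contrary to Proposition~\ref{p.matched}(a). So $\Psi=\re w^m$ with $m\ge2$, in a conformal coordinate $w$ centered at $i$ and defined on a neighborhood of a disk $|w|\le r_0$.

On the circle $|w|=r_0$, $\Psi$ has $2m$ simple zeros. Hence for large $j$ the set $\{\Psi_j>0\}$ meets the circle in exactly $m$ arcs, which converge to those of $\{\Psi>0\}$. Both $O$ and $W$ meet the open disk. By the maximum principle, each of them therefore contains one of these arcs.

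After passing to a subsequence and rotating $w$, we obtain two sectors of $\{\Psi>0\}$ in the disk. The first is $\{|\arg w|<\frac\pi{2m}\}$, and each of its compact subsets lies in $O$ for large $j$. The second, which we call $\mathcal W$, has the same property with respect to $W$.

Let $\mathcal O$ be the component of $\{\Psi>0\}$ in the upper half-plane that contains the first sector. By connectedness, each compact subset of $\mathcal O$ lies in $O$ for large $j$. So $\eta\ge c$ on $\mathcal O$, and $\Psi=0$ on $\partial\mathcal O$. If $\eta$ were bounded on $\mathcal O$, then $\Psi$ would be bounded there, and it would vanish by the Phragm\'en--Lindel\"of principle. Hence $\eta$ is unbounded on $\mathcal O$.

\smallskip
\emph{Step 3: A subharmonic function built from the wave packet.} Let
$$
\theta_j=\Big(\frac{\log t}{t\Lambda}\Big)^{1/2}\to0,\qquad n=\Big\lceil\frac{vt}{1-\theta_j}\Big\rceil .
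$$
Apply Proposition~\ref{p.green}(b) with $\theta_j$. It gives $\log|F_n|\le-tu+o(t\Lambda)$ wherever $d\ge1/t$. It also gives $\log|F_n|=-tu+o(t\Lambda)$ for $\zeta$ in compact subsets of the upper half-plane, since $n\gamma=O(t\Lambda)$ there. As $1/|z'-z|$ is locally integrable, \eqref{e.cutoff} and \eqref{e.hs2} yield
\begin{equation}\label{e.split}
|\Phi_n-\chi F_n|\le e^{-tA+o(t\Lambda)} .
\end{equation}

Consider the subharmonic functions $b_j=(tA+\log|\Phi_n|)/(t\Lambda)$. For large $j$ we have $\chi=1$ on any given compact subset of $\mathcal W$, and $\chi=0$ on any given compact subset of $\mathcal O$. By \eqref{e.split}, a subsequence of the $b_j$ converges in $L^1_{\rm loc}$ to a subharmonic function $b$ on the upper half-plane, and
\begin{equation}\label{e.b}
b\le\max\{\Psi,0\},\qquad b=\Psi\ \text{ on }\mathcal W,\qquad b\le0\ \text{ on }\mathcal O .
\end{equation}
By upper semicontinuity, the middle relation implies $b(i)\ge0$.

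Now we use \eqref{e.contra} once more. Write $\Phi_n(z)=\sum_lG(n,l;z)\psi_t(l)$. By \eqref{e.YK}, there is $K\ge1$ such that $\gamma(z)\ge4\Lambda/(\theta v_0)$ whenever $\eta\ge K$. Consider such $z$. The terms with $|l|\ge N$ contribute at most $P(N,t)^{1/2}/\im z\le te^{-t\Lambda}$. For $|l|<N$ we have $n-l\ge\theta N/2$, so
$$
|G(n,l;z)|\le t^Ce^{-\theta N\gamma(z)/4}\le t^Ce^{-t\Lambda}.
$$
Thus $|\Phi_n(z)|\le t^Ce^{-t\Lambda}$. By \eqref{e.gain}, $b<0$ for $\eta>K$. By Step 2, $b$ is negative somewhere in $\mathcal O$.

\smallskip
\emph{Step 4: Contradiction.} Let $\mathcal S=\{0<|w|<r_0,\ |\arg w|<\frac{3\pi}{2m}\}$. On $\mathcal S\setminus\mathcal O$ we have $\Psi\le0$. So by \eqref{e.b}, $b\le0$ on the connected open set $\mathcal O\cup\mathcal S$. By Step 3 and the strong maximum principle, $b<0$ there. In particular, $b\le-c$ on the compact arc $\{|w|=r_0/2,\ |\arg w|\le\pi/m\}$. The maximum principle in the corresponding sector gives
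$$
b\le-c\re w^{m/2}\qquad(0<|w|\le r_0/2,\ |\arg w|\le\pi/m).
$$
Outside this sector $b\le|w|^m$, by \eqref{e.b}. So the mean of $b$ over the circle $|w|=r$ is at most $r^m-cr^{m/2}$, which is negative for small $r$. This contradicts $b(i)\ge0$ and the sub-mean value inequality.
\end{proof}

\section{Asymptotics of the Tail and the Upper Transport Exponents}

It remains to deduce Theorems~\ref{t.ldp} and \ref{t.front}. The frequency is now fixed, and constants may depend on it.

\begin{proof}[Proof of Theorem~\ref{t.ldp}]
(a) The function $I$ is continuous and positive, so we can let $\theta\to0$ in Theorem~\ref{t.main}.

(b) Fix $\bar v$, and let $v<\bar v$ be a point of differentiability of $I$. Since $z_0\in\overline{\mathcal R}$, the number $\gamma(z_0)$ is bounded. As $\alpha$ is of bounded type, there is $K$, independent of $v$, such that $K^{-1}\le q_k\gamma(z_0)\le K$ for some $k$. At the critical point $z_0$ we have $v\,\partial_y\gamma=1$. So Corollary~\ref{c.sub} gives $\im z_0\le(1-c_K)v\gamma(z_0)$, and Lemma~\ref{l.pass} gives
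$$
I(v)=v\gamma(z_0)-\im z_0\ge c_K\,vI'(v).
$$
Thus $\log I$ is a Lipschitz function of $\log v$ for $v<\bar v$. Hence $I((1\pm\theta)v)/I(v)\to1$ as $\theta\to0$, uniformly for $v\le\bar v/2$. The claim now follows from Theorem~\ref{t.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.front}]
Let $\tau^+$ and $\tau^-$ be the upper and lower limits of $\log h/\log Y(h)$ as $h\to0$. By \eqref{e.doubling}, $\tau^->0$.

(a) Define $L=L(t)$ by $Y(1/L)=1/t$. Then $L$ increases to infinity, $L/t$ is non-increasing, and $\tau^\pm$ are the upper and lower limits of $\log L/\log t$. Apply Theorem~\ref{t.main} with $N=L/2$ and a small fixed $\theta$. For $v=(1+\theta)N/t$ we have $h_v\le1/L$, so $tI(v)\le1$ by Lemma~\ref{l.rough}. Hence $P(L/2,t)\ge t^{-C}$ for large $t$. Together with \eqref{e.tilt} for $h=1/L$, this gives
$$
t^{-C}(L/2)^p\le\langle|X|^p\rangle(t)\le C_p(L\log t)^p,
$$
with $C$ independent of $p$. By the monotonicity of $L$ and $L/t$, the time-averaged moments obey the same bounds up to constant factors. Letting $t\to\infty$ and then $p\to\infty$, we obtain $\alpha_u^\pm=\tilde\alpha_u^\pm=\tau^\pm$.

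For $h\in[1/q_{k+1},1/q_k]$, Proposition~\ref{p.height} gives
$$
\frac{\log Y(h)}{\log h}=1+\frac{\log V_k}{\log h}+o(1).
$$
The main term is monotone in $h$. So $\tau^\pm$ may be computed along $h=1/q_k$, where $Y(h)\asymp\ell_k$. This proves the two formulas. By Corollary~\ref{c.sub}, $|\log\ell_k|\ge\log q_k+ck-C$. Hence $\tau^+<1$ if $\log q_k=O(k)$.

(b) The function $Y(h)/h$ is continuous and non-decreasing, and $v\mapsto h_v$ is its generalized inverse. Therefore the upper and lower limits of $\log h_v/\log v$ as $v\to0$ are $\tau^\pm/(1-\tau^\pm)$. By Lemma~\ref{l.rough}, $\frac v2h_{v/2}\le I(v)\le vh_v$. So the upper and lower limits of $\log I(v)/\log v$ are $1/(1-\tau^\pm)$.

It follows that for any fixed $c>0$, the lower and upper limits of $\log\big(tI(ct^{s-1})\big)/\log t$ as $t\to\infty$ are
$$
1-\frac{1-s}{1-\tau^+}=\frac{s-\tau^+}{1-\tau^+}\qquad\text{and}\qquad1-\frac{1-s}{1-\tau^-}=\frac{s-\tau^-}{1-\tau^-}.
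$$
Both are positive, so the factors $t^{\pm C}$ in Theorem~\ref{t.main} are negligible for $N=t^s$. This completes the proof.
\end{proof}

\end{document}
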